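# Approach to equipartition in a classical radiant cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flow of energy from matter to a classical electromagnetic field is studied analytically in the one-dimensional cavity of Benenti, Casati and Guarneri, with infinitely many modes and finite total energy. In the limit of long free path and small energy transfer per collision, we prove that Hamilton's equations reduce to an explicit diffusion of the mode energies. The low modes reach equipartition at a temperature that tends to zero, and all the energy escapes to high frequencies. If the Fourier coefficients of the charge decay as $n^{-\alpha}$, the number of excited modes along a typical orbit is asymptotic to $Ct^{2/(4\alpha+5)}$, with $C$ explicit. For the smooth charge used in simulations, it grows as the squared logarithm of the number of collisions.

---

Classical statistical mechanics gives the same energy to every mode of a cavity, and no finite energy can be shared in that way among infinitely many modes. Jeans [1] suggested that a classical cavity therefore never equilibrates: the low modes share the temperature of matter, while energy keeps leaking to higher frequencies. Whether the equations of motion behave in this way is a question of dynamics, and the evidence so far has been numerical.

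Early simulations of a charged plate between two mirrors found no approach to equipartition [2]. Benenti, Casati and Guarneri [3] added a neutral plate that collides with the charged one, and observed the expected trend. By assuming random phases and estimating the time between collisions, they predicted the exponent $2/(4\alpha+5)$. Wang, Casati and Benenti have since simulated cavities with smooth anharmonic matter in one [4] and three [5] dimensions, and found a thermal plateau that widens and cools.

To our knowledge, none of this has been proved from the equations of motion. The closest rigorous results concern finitely many degrees of freedom. Lykov and Malyshev [6] proved ergodicity for harmonic systems in which one velocity is flipped at externally given random times. Deterministic diffusion limits are known for weakly coupled chaotic flows [7] and for a standard map with large twist [8].

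In this Letter we prove Jeans's scenario for the cavity of [3] in a kinetic limit, keeping all of its modes. Only one parameter of the initial state is random. Besides the predicted exponent, we obtain its prefactor, the whole spectrum, the statistics of the modes, and a law for individual orbits in real time.

We use the units of [3]. The mirrors are at $x=\pm\pi$, and the speed of light and the mass density of the charged plate are 1. This plate has charge density $\sigma f(x)$ and displacement $z$ parallel to the mirrors. The neutral plate has displacement $z_1$ and mass density $m_1$, and it bounces elastically off the charged plate when $|z-z_1|=R$. Between collisions,

$$
H=\tfrac12\Big(p_z-g\sum_n a_nq_n\Big)^2+\tfrac12\omega_0^2z^2+\tfrac12\sum_n(p_n^2+\omega_n^2q_n^2)+\tfrac12m_1\dot z_1^2 , \tag{1}
$$

where $g=2\sigma$, $\omega_n=n-\frac12$ and $a_n=\int f(x)\cos\omega_nx\,dx$. We assume that $|a_n|\le Cn^{-\alpha}$ for some $\alpha>0$, and that infinitely many $a_n$ are nonzero. Modes with $a_n=0$ decouple and are discarded. We fix $H=1$. By scaling, $R\to\infty$ is the same as letting the energy tend to zero at fixed $R$.

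The standard substitution $\omega_n\eta_n=ga_nz-p_n$ turns plate and field into unit masses $z,\eta_n$ with potential $\frac12\omega_0^2z^2+\frac12\sum(\omega_n\eta_n-ga_nz)^2$. Let $y_k$ be their normal coordinates, with frequencies $\Omega_k$, and write $z=\sum d_ky_k$. Then $\sum d_k^2=1$, and $\zeta=\Omega_k^2$ satisfies

$$
F(\zeta):=\zeta\Big[1+g^2\sum_n\frac{a_n^2}{\omega_n^2-\zeta}\Big]=\omega_0^2,\qquad d_k^{-2}=F'(\zeta).
$$

There is one root between consecutive poles. If $\omega_n$ is the free frequency nearest to $\Omega_k$, the other field modes contribute $O(g^2n^{-1}\ln 2n)$ to the bracket and $O(g^2)$ to $F'$. Hence

$$
\Omega_k^2-\omega_n^2\sim g^2a_n^2,\qquad d_k^2\sim g^2a_n^2/\omega_n^2 \tag{2}
$$

as $n\to\infty$. When $\omega_0=0$, (2) also holds for the nonzero roots as $g\to0$, uniformly in $n$.

We treat two regimes, each with a small parameter $\varepsilon$.

**(A)** *Light neutral plate, any $\sigma>0$ and $\omega_0>0$.* Put $m_1=\varepsilon^2$, $y=\varepsilon z_1$, $c_k=d_k$ and $L=\varepsilon R$.

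**(B)** *Equal masses, $\omega_0=0$, weak charge.* There is a zero mode $y_*$, with $d_*^{-2}=1+g^2\sum a_n^2/\omega_n^2$. Put

$$
y=\frac{z_1-d_*y_*}{\sqrt{1+d_*^2}},\quad \varepsilon^2=\frac{1-d_*^2}{1+d_*^2},\quad c_k=\frac{d_k}{\sqrt{1-d_*^2}},\quad L=\frac R{\sqrt{1+d_*^2}} .
$$

The centre of mass decouples and is taken at rest.

In both cases the modes of positive frequency are labelled $k=1,2,\dots$, and $\sum c_k^2=1$. Let $p=\dot y$ and $b_k=\dot y_k+i\Omega_ky_k$. Between collisions $p$ is constant and $\dot b_k=i\Omega_kb_k$. The motion is confined to $|y-\xi|\le L$, where

$$
\xi(b)=\varepsilon\sum c_k\,\mathrm{Im}\,b_k/\Omega_k,\qquad \dot\xi(b)=\varepsilon\sum c_k\,\mathrm{Re}\,b_k .
$$

With $u=p-\dot\xi$ and $\kappa=2/(1+\varepsilon^2)$, a collision acts as

$$
p\to p-\kappa u,\qquad b_k\to b_k+\kappa\varepsilon c_ku .
$$

We set $\gamma_k=\lim_{\varepsilon\to0}c_k^2$. By (2), $c_k^2/\gamma_k\to1$ uniformly in $k$, and

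$$
\sum\gamma_k=1,\qquad \sum k\gamma_k<\infty,\qquad \sum\Omega_kc_k^2<\infty. \tag{3}
$$

Initially $y=\xi$ and $(p,b)=\sqrt2\,(\cos\vartheta,\hat b\sin\vartheta)$. Here $\hat b$ is a fixed unit vector with $|\hat b_k|^2\le C\gamma_k$, and $\vartheta$ has any probability density on $(0,\pi/2)$. In case (A), the choice $\hat b=c$ describes an empty cavity with both plates moving. Brackets $\langle\cdot\rangle$ denote expectations.

The energies $E_0=p^2/2$ and $E_k=|b_k|^2/2$ add up to 1. Let $\overline E_k(t)$ be their time averages over $[0,t]$ along one orbit. As in [3], the number of excited modes is

$$
n_{\rm eff}(t)=\exp\Big\{-\sum_{k\ge0}\overline E_k(t)\ln\overline E_k(t)\Big\}.
$$

**Theorem 1.** *Leave out a countable set of values of $\omega_0$ in case (A), and of $\sigma$ in case (B). Let $R\to\infty$ and then $\varepsilon\to0$. The energies after $\lfloor s/(4\varepsilon^2)\rfloor$ collisions converge in law to the solution of*

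$$
dE_k=\gamma_k(E_0-E_k)\,ds+\sqrt{2\gamma_kE_0E_k}\;dB_k,\qquad E_0=1-\sum_{k\ge1}E_k, \tag{4}
$$

*where the $B_k$ are independent Brownian motions. Jointly with them, the elapsed time converges in units of $t_*=L/(2\sqrt2\,\varepsilon^2)$:*

$$
t/t_*\to\int_0^sE_0(r)^{-1/2}dr. \tag{5}
$$

*The convergence is uniform for bounded $s$, in the norm $\sum(1+k)|E_k|$. With probability tending to one, all the collisions concerned are transversal.*

Equation (4) is the Brownian energy process [9], here on an infinite star graph. Its mean obeys a continuous-time form of the random-phase recursion of [3].

The long-time behaviour is governed by $\mathcal N(\lambda)=\#\{k:\gamma_k\ge\lambda\}$. Suppose that $\mathcal N(x\lambda)/\mathcal N(\lambda)\to x^{-\nu}$ as $\lambda\to0$, for every $x>0$. By (2), $0\le\nu<\frac12$. Put

$$
K_\nu=\frac1{\Gamma(1-\nu)^2\,\Gamma(1+\nu)},\qquad \Phi_\nu(x)=x\int_0^1e^{-x(1-r)}r^{-\nu}dr .
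$$

**Theorem 2.** *There is a decreasing function $T(s)\sim K_\nu/\mathcal N(1/s)$ such that, for the process (4) and as $s\to\infty$, $\langle E_0(s)\rangle\sim T(s)$ and*

$$
\langle E_k(s)\rangle=(1+o(1))\,T(s)\,\Phi_\nu(\gamma_ks)\quad\text{uniformly in }k\ge1. \tag{6}
$$

*For the profile $f\propto\exp[-\delta^2/(\delta^2-x^2)]$ on $|x|<\delta$, used in [3],*

$$
\exp\Big\{-\sum\langle E_k\rangle\ln\langle E_k\rangle\Big\}\sim\frac1{T(s)}\sim\frac{\ln^2s}{4\delta}. \tag{7}
$$

Since $\Phi_\nu(\infty)=1$, the spectrum has a Rayleigh–Jeans plateau at temperature $T$, followed by a tail proportional to $a_n^2/\omega_n^2$. For $\nu>0$ we have $\Phi_\nu(x)=1+\nu/x+\dots$ at large $x$. The modes near the edge of the plateau are thus hotter than the matter.

**Theorem 3.** *Let $\mathcal N(\lambda)\sim\mathcal N_0\lambda^{-\nu}$ with $\nu>0$. For the process (4), any fixed finite set of the variables $E_k(s)/T(s)$ converges in law to independent exponential variables of mean 1. Define real time by (5), and put*

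$$
\Theta(t)=\Big[\frac{2+\nu}{2\sqrt\pi}\Big(\frac{\mathcal N_0}{K_\nu}\Big)^{1/\nu}\frac t{t_*}\Big]^{-2\nu/(2+\nu)} .
$$

*Then, in probability as $t/t_*\to\infty$, for each $k\ge1$,*

$$
\frac{\overline E_k(t)}{\Theta(t)}\to\frac{2+\nu}{2-\nu},\qquad \frac{\overline E_0(t)}{\overline E_k(t)}\to\frac12,\qquad n_{\rm eff}(t)\,\Theta(t)\to e^{-h_\nu}. \tag{8}
$$

*Here, with $W$ a complex Brownian motion normalized by $\langle|W(1)|^2\rangle=1$,*

$$
h_\nu=\nu K_\nu\int_0^\infty\langle X_x\ln X_x\rangle\frac{dx}{x^{1+\nu}},\qquad
X_x=\Big(1+\frac\nu2\Big)x\int_0^1r^{\nu/2}\Big|\int_0^re^{-x(r-r')/2}\,r'^{-\nu/2}\,dW(r')\Big|^2dr .
$$

If $|a_n|\sim a\,n^{-\alpha}$, then $\nu=1/(2\alpha+2)$, and the exponent $2\nu/(2+\nu)$ equals $2/(4\alpha+5)$. In case (A), $\mathcal N_0=(ga)^{2\nu}$. Oscillating coefficients are allowed too: a uniformly charged slab has $\nu=\frac14$ and exponent $\frac29$.

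These statements carry over to the Hamiltonian system. Bounded $t/t_*$ requires only bounded $s$, because $E_0\le1$, and the entropy is continuous in the norm of Theorem 1. Hence, for the orbits of (1) and every $\eta>0$,

$$
\lim_{t/t_*\to\infty}\ \limsup_{\varepsilon\to0}\ \limsup_{R\to\infty}\ \mathrm{Prob}\big\{|e^{h_\nu}\Theta(t)\,n_{\rm eff}(t)-1|>\eta\big\}=0,
$$

and likewise for the other limits in (8).

**Proof of Theorem 1.** We first show that the $\Omega_k$ are rationally independent outside a countable set of parameters. Their squares solve $G(\zeta)=\lambda$. In case (A), $G=F$ and $\lambda=\omega_0^2$. In case (B), $G=\sum a_n^2/(\omega_n^2-\zeta)$ and $\lambda=-g^{-2}$.

Since $G'>0$ between simple poles, $\phi=\arctan G$ continues through the poles to a real analytic function with $\phi'>0$. Thus $\Omega_k=\psi(\theta_0+k\pi)$, where $\psi=\sqrt{\phi^{-1}}$ and $\tan\theta_0=\lambda$. The function $\psi$ is analytic to the right of $\phi(0)$, and its derivative diverges at $\phi(0)$.

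Suppose that a nontrivial integer relation held for uncountably many $\theta_0$. It would then hold identically, down to the value of $\theta_0$ at which its lowest argument reaches $\phi(0)$. There exactly one term has an unbounded derivative, which is impossible. As there are countably many relations, the claim follows. For the remaining parameters, the flow $\theta\mapsto\theta+\Omega t$ on the infinite torus is uniquely ergodic.

Next we write the collision map. Fix $\bar p>0$ and take $\sqrt2\,\varepsilon<\bar p$, so that $|\dot\xi|<\bar p$. Let $\mathbf q=(p,b)$ be the state after a collision, with its overall sign chosen so that $y-\xi=-L$. If $p>\bar p$, the next collision is transversal and occurs at $y-\xi=L$. It happens after a time $\tau+\tau'$, where

$$
\tau=\frac{2L-\xi(b)}p,\qquad \tilde b=e^{i\Omega\tau}b,\qquad p\tau'=\xi(e^{i\Omega\tau'}\tilde b).
$$

The last equation has a unique solution, bounded independently of $L$. For the first flight, $2L$ is replaced by $L$. With $b^-=e^{i\Omega\tau'}\tilde b$ and $u=p-\dot\xi(b^-)$, the new state is

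$$
\mathcal C(p,\tilde b)=(\kappa u-p,\ -b^--\kappa\varepsilon uc).
$$

The map $\mathcal C$ does not involve $L$.

Define a Markov chain by replacing $\Omega\tau$, at every step, by independent uniform phases $\theta$. Along an orbit of the torus flow, $d\tau=(u/p)\,d(\tau+\tau')$. By unique ergodicity, the phases of $b^-$ in the chain therefore have density $u/p$. This is the collision bias familiar from the Fermi accelerator [10].

**Lemma 1.** *Let $\chi_0,\dots,\chi_J$ be continuous functions of the state, with $|\chi_j|\le1$, that vanish for $p\le\bar p$. As $L\to\infty$, the expectation of $\prod_j\chi_j(\mathbf q_j)$ along the true orbit tends to its expectation for the chain.*

*Proof.* We follow stretched curves of initial data, in the spirit of [7,8]. Consider curves $\mathbf q^L(w)$ on a compact interval, along any sequence $L\to\infty$. Call them regular if each coordinate converges in $C^1$ and

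$$
|b_k^L|\le C|c_k|,\qquad |\partial_wb_k^L|\le C\Omega_k|c_k| .
$$

Let $D$ be the closed set on which the limit curve has $\partial_wp=0$ or $b=0$.

We claim that the integral over $w$ of $\prod\chi_j$, and the corresponding integral for the chain started on the limit curve, differ asymptotically by at most $2|D|$. The initial curve, parametrized by $\vartheta$, is regular and has $|D|=0$. The lemma thus follows from the claim by approximating the density of $\vartheta$ with step functions.

The claim is clear for $J=0$, and we proceed by induction. The set where the limit curve has $p\le\bar p$ contributes nothing. Exhaust the rest of the complement of $D$ by compact intervals. On each of them $L^{-1}\partial_w\tau\to-2\partial_wp/p^2\ne0$ uniformly.

Cut such an interval into pieces on which $\tau$ varies by a fixed amount $\Lambda$. Parametrize each piece by $w'=\tau-\min\tau\in[0,\Lambda]$. The pieces have length $O(1/L)$, so on each of them $\chi_0$ is asymptotically constant and $w'$ is asymptotically uniform.

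Choose any one piece for each $L$. Along a subsequence, the pieces shrink to a point $(p,b)$ of the limit curve, and the phases $\Omega\min\tau$ converge to some $\theta$. The curves formed by the next state are again regular, by the implicit function theorem and dominated convergence with $\sum\Omega_kc_k^2<\infty$. Their limit is

$$
w'\mapsto\mathcal C\big(p,e^{i(\theta+\Omega w')}b\big).
$$

The first component of this curve has derivative $-\kappa\,\ddot\xi(b^-)\,p/u$, where $\ddot\xi(b)=-\varepsilon\sum c_k\Omega_k\,\mathrm{Im}\,b_k$. Its second component can vanish only if $b^-$ is real. So its exceptional set lies where $\ddot\xi(b^-)=0$. This condition defines a closed subset of the torus, which has measure zero because $b\ne0$.

Apply the induction hypothesis to these curves. As $\Lambda\to\infty$, unique ergodicity shows that the fraction of $[0,\Lambda]$ spent in the closed null set tends to zero. It also shows that the average over $w'$ of the chain expectation tends to its average over the torus. By compactness, both limits are uniform in $\theta$ and in the base point. Summing over the pieces proves the claim. ∎

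It remains to let $\varepsilon\to0$ in the chain. One collision changes the energies by

$$
\Delta E_k=\kappa\varepsilon c_ku\,\mathrm{Re}\,b_k^-+\tfrac12\kappa^2\varepsilon^2c_k^2u^2 .
$$

Averaging over phases with the density $u/p$ gives

$$
\langle\Delta E_k\rangle=\varepsilon^2c_k^2\Big[\kappa^2\Big(E_0+\tfrac32\varepsilon^2\sum_lc_l^2E_l\Big)-2\kappa E_k\Big],\qquad
\langle\Delta E_k\Delta E_l\rangle=8\varepsilon^2c_k^2E_0E_k\,\delta_{kl}+O(\varepsilon^3). \tag{9}
$$

Half of the damping term $-2\kappa E_k$ is due to the bias. The formulas for $E_0$ follow by summation, and all increments are $O(\varepsilon)$. With $4\varepsilon^2$ as the time step, the generator tends to that of (4),

$$
\mathcal L=\sum_{k\ge1}\gamma_k\big[(E_0-E_k)(\partial_k-\partial_0)+E_0E_k(\partial_k-\partial_0)^2\big].
$$

Under $\mathcal L$, the moments of each order obey a closed linear system whose operator is bounded on $\ell^\infty$. They are therefore unique, and so is the solution of the martingale problem [11, Theorem 4.4.2].

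A solution is given by $E_k=|\beta_k|^2$, where

$$
d\beta_k=-\tfrac12\gamma_k\beta_k\,ds+\sqrt{\gamma_k}\,\beta_0\,dW_k,\qquad
d\beta_0=-\tfrac12\beta_0\,ds-\sum_{k\ge1}\sqrt{\gamma_k}\,\beta_k\,dW_k^* , \tag{10}
$$

and the $W_k$ are independent copies of $W$. Since $\mathcal L\ln E_0=-1$, the process $\ln E_0+s$ is a local martingale bounded above on bounded intervals. Hence $E_0$ never vanishes.

If the chain reaches $p\le\bar p$, continue it by this diffusion. By (9), each coordinate is tight. Also $\langle\Delta E_k\rangle\le C\varepsilon^2\gamma_k$, so (3) and the maximal inequality make $\sup_s\sum_{k>K}kE_k$ small in probability for large $K$, uniformly in $\varepsilon$. This gives tightness in the stated norm, and every limit solves the martingale problem for $\mathcal L$.

Because $E_0$ stays positive, the probability of reaching $\bar p$ vanishes as $\bar p\to0$. Lemma 1 then transfers the convergence to the true orbits, whose first $J$ states lie in a compact set $|b_k|\le C_J|c_k|$. Finally, each flight after the first lasts $2L/p+O(1)$, which gives (5). ∎

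The same proof applies when only $N$ field modes are kept in case (A). Then (10) is driven by a Brownian motion on $SU(N+2)$ whose directions generate the Lie algebra, so the energies are ergodic with the uniform law on the simplex. With the weight $E_0^{-1/2}$ from (5), each normal mode has time-averaged energy $1/(N+\frac32)$. The charged plate then has mean kinetic energy $1/(2N+3)$, the value observed in [3].

**Proof of Theorem 2.** The means evolve by $\langle E(s)\rangle=P_s\langle E(0)\rangle$. Here $P_s$ is the symmetric Markov semigroup with Dirichlet form $\mathcal D(\rho)=\sum\gamma_k(\rho_k-\rho_0)^2$, a trap model of the kind studied in [12]. The function $T(s)=P_s(0,0)$ is decreasing, and

$$
P_s(0,k)=\gamma_k\int_0^se^{-\gamma_k(s-r)}T(r)\,dr .
$$

Since $\sum_kP_s(0,k)=1$, the Laplace transform of $T$ is $1/[\lambda\mu(\lambda)]$, where, as $\lambda\to0$,

$$
\mu(\lambda)=1+\sum\frac{\gamma_k}{\gamma_k+\lambda}=1+\int_0^\infty\frac{\mathcal N(\lambda x)}{(1+x)^2}dx\sim\Gamma(1-\nu)\Gamma(1+\nu)\,\mathcal N(\lambda).
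$$

Karamata's Tauberian theorem for monotone functions [13, §1.7] gives $T(s)\sim1/[\Gamma(1-\nu)\mu(1/s)]$, as asserted.

For any bounded nonnegative function $\tilde T\sim T$ we have, uniformly in $\gamma>0$,

$$
\gamma\int_0^se^{-\gamma(s-r)}\tilde T(r)\,dr=(1+o(1))\,T(s)\,\Phi_\nu(\gamma s). \tag{11}
$$

Indeed, $\tilde T(sr)/T(s)\to r^{-\nu}$ uniformly on $[\eta,1]$. The range $r<\eta s$ contributes at most $C\eta^{1-\nu}T(s)\,xe^{-x/2}$, where $x=\gamma s$, and $xe^{-x/2}\le2\Phi_\nu(x)$.

By (11), $P_s(0,k)/T(s)$ is uniformly bounded and tends to 1 for each $k$. Dominated convergence gives $\langle E_0\rangle\sim T$. Next,

$$
\langle E_k(s)\rangle=e^{-\gamma_ks}\langle E_k(0)\rangle+\gamma_k\int_0^se^{-\gamma_k(s-r)}\langle E_0(r)\rangle\,dr .
$$

The first term is at most $C\Phi_\nu(\gamma_ks)/s$, which is negligible because $sT(s)\to\infty$. So (11) gives (6).

For the smooth profile, the saddle-point formula [14] reads, with $\omega=\delta\omega_n$,

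$$
a_n=C\omega^{-3/4}e^{-\sqrt\omega}\,[\cos(\omega-\sqrt\omega+\mathrm{const})+o(1)].
$$

The phase is equidistributed modulo $\pi$, by Fejér's theorem when $\delta/\pi$ is rational and by van der Corput's otherwise. So the cosine is small only for a small fraction of the modes, and $\mathcal N(\lambda)\sim\ln^2\lambda/(4\delta)$. Thus $\nu=0$ and $\Phi_0(x)=1-e^{-x}$.

By (6), the entropy of the mean energies is

$$
-\ln T-(1+o(1))\,T\sum(\Phi_0\ln\Phi_0)(\gamma_ks)+o(1).
$$

The function $\Phi_0\ln\Phi_0$ is $O(\sqrt x)$ at 0 and vanishes at infinity. Since $\mathcal N$ is slowly varying, the sum is $o(\mathcal N(1/s))$. This proves (7). ∎

**Proof of Theorem 3.** We condition on $\vartheta$, on which the constants may depend. Now $T(s)\asymp(1+s)^{-\nu}$. We write $\|\cdot\|_m$ for the $L^m$ norm of a random variable and $|\rho|$ for the $\ell^2$ norm of a sequence.

Equations (10) are linear with anti-Hermitian noise. They give $\beta(s)=U_s\beta(0)$, where $U_s$ is unitary and has independent stationary increments. The law of $U_s$ is invariant under conjugation by diagonal unitaries. It is also invariant under $U\to U^\dagger$, by time reversal and the symmetry of the noise.

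Let $v^{(k)}$ be the $k$-th row of the propagator from $s$ to $s+\ell$. It is independent of the past, and

$$
\beta_k(s+\ell)=\sum_lv^{(k)}_l\beta_l(s). \tag{12}
$$

By the first invariance, we may insert independent uniform phases $e^{i\theta_l}$ in (12) without changing the conditional joint law of the moduli.

By the second invariance, the weights $\rho^{(k)}_l=|v^{(k)}_l|^2$ have the law of $E(\ell)$ started from $E_k=1$. For that process $\langle E_0(r)\rangle\le CT(r)$. Also, for $l\ge1$,

$$
\partial_r\langle E_l^2\rangle=4\gamma_l\langle E_0E_l\rangle-2\gamma_l\langle E_l^2\rangle .
$$

Integrate this, use $\gamma_le^{-2\gamma_lr}\le C/(1+r)$, and sum over $l$. For fixed $k$, as $\ell\to\infty$,

$$
\langle|\rho^{(k)}|^2\rangle\le o(1)+C\int_0^\ell\frac{T(r)\,dr}{1+\ell-r}\to0. \tag{13}
$$

**Lemma 2.** *For every integer $m\ge2$, every $k\ge1$ and every $\rho\in\ell^2$,*

$$
\|E_0(s)\|_m\le C_mT(s),\qquad \|E_k(s)\|_m\le C_mT(s)\min\{1,\gamma_k(1+s)\},
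$$

$$
\|\rho\cdot(E(s)-\langle E(s)\rangle)\|_m\le C_mT(s)\,|\rho| .
$$

*Proof.* Fix $S$, and let $A=1+\sup_{s\le S}\|E_0(s)\|_m/T(s)$, which is finite. From (10),

$$
\beta_k(s)=e^{-\gamma_ks/2}\beta_k(0)+\sqrt{\gamma_k}\int_0^se^{-\gamma_k(s-r)/2}\beta_0\,dW_k . \tag{14}
$$

The Burkholder–Davis–Gundy inequality [15] and (11) give the second bound for $s\le S$, with $C_mA$ in place of $C_m$.

Put $\rho(r)=P_{s-r}\rho$. The fluctuation of $\rho\cdot E(s)$ is

$$
\int_0^s\sum_k\big(\rho_k(r)-\rho_0(r)\big)\sqrt{2\gamma_kE_0E_k}\,dB_k .
$$

Its squared $L^m$ norm is therefore at most $C_mA^2\int_0^s\mathcal D(P_{s-r}\rho)\,T(r)^2dr$. For $r>s/2$ we use $\int_0^\infty\mathcal D(P_r\rho)dr\le|\rho|^2$. For $r<s/2$ we use $\mathcal D(P_{s-r}\rho)\le2|\rho|^2/s$ and $\int_0^sT^2\le CsT(s)^2$, which holds because $2\nu<1$. This gives the third bound, again with $C_mA$.

It remains to bound $A$. For uniform phases, $\langle|\sum r_le^{i\theta_l}|^{2m}\rangle\le m!\,(\sum r_l^2)^m$. Apply this to (12), and then use the third bound conditionally on $\rho^{(0)}$:

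$$
\|E_0(s+\ell)\|_m\le m\,\|\rho^{(0)}\cdot E(s)\|_m\le C_mT(s)\Big(1+A\,\big\||\rho^{(0)}|\big\|_m\Big).
$$

Since $|\rho^{(0)}|\le1$, (13) allows us to fix $\ell$ with $C_m\||\rho^{(0)}|\|_m\le\frac14$. For all large $s$ we have $T(s)\le2T(s+\ell)$, and for bounded $s$ we use $E_0\le1$. Hence $A\le C+A/2$, with $C$ independent of $S$. ∎

We can now prove local equilibrium. Given the past and the rows, (12) with its inserted phases is a sum of independent, circularly symmetric vectors. Consider finitely many indices $k,k'$. The covariance divided by $T(s)$ is

$$
\sum_lv_l^{(k)}\big(v_l^{(k')}\big)^*E_l(s)/T(s).
$$

By Theorem 2 and unitarity, its mean given the rows tends to $\delta_{kk'}$ as $s\to\infty$. By Lemma 2 and (13), its fluctuation is small when $\ell$ is large. The Lyapunov sum $\sum_l|v_l^{(k)}|^4E_l^2/T^2$ is small for the same reason.

Let $\Psi$ be a bounded Lipschitz function of finitely many variables $E_k/T$, and let $\Psi_{\rm eq}$ be its mean for independent exponentials. Write $\mathcal F_s$ for the past up to $s$. The central limit theorem gives

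$$
\lim_{\ell\to\infty}\limsup_{s\to\infty}\big\|\langle\Psi(s+\ell)\mid\mathcal F_s\rangle-\Psi_{\rm eq}\big\|_1=0 .
$$

This proves the first assertion of the theorem. The differences $\Psi(s+\ell)-\langle\Psi(s+\ell)\mid\mathcal F_s\rangle$ are uncorrelated at distances greater than $\ell$. Hence, for $0<r_1<r_2$,

$$
\frac1S\int_{r_1S}^{r_2S}\Psi\,ds\to(r_2-r_1)\Psi_{\rm eq}\quad\text{in probability.} \tag{15}
$$

To pass to real time, we must control the long flights that occur when $E_0$ is small.

**Lemma 3.** *For $s\ge1$, $\int_0^s\langle(T/E_0)^{3/4}\rangle\,dr\le Cs$.*

*Proof.* Let $Y=\sum\gamma_kE_k$ and $V=E_0+Y$. We first bound negative moments of $V$. For $\lambda\le1$, put

$$
Z=E_0+\sum\frac{\gamma_k}{\gamma_k+\lambda}E_k ,
$$

so that $E_0\le Z\le V/\lambda$. A direct computation gives $\mathcal LZ=\lambda(Z-\mu(\lambda)E_0)$ and $d[Z]\le2\lambda E_0Z\,ds$. It follows that

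$$
\mathcal LZ^{-12}\le12\lambda\,(\mu(\lambda)+13)\,Z^{-12}.
$$

With $\lambda=(1+s)^{-2}$, the product $s\lambda\mu(\lambda)$ is bounded. Therefore

$$
\langle V(s)^{-12}\rangle\le C(1+s)^{24}. \tag{16}
$$

Now take $s$ large and $1/s\le\lambda\le\max\gamma_k$, and let $\rho$ be the uniform probability on $\{k:\gamma_k\ge\lambda\}$. Then $V\ge\lambda\,\rho\cdot E$, and $\rho\cdot\langle E\rangle\ge T/2$ by (6). Lemma 2 gives

$$
\mathrm{Prob}\{V<\lambda T/4\}\le C_m\mathcal N(\lambda)^{-m/2}\le C_m\lambda^{m\nu/2}.
$$

Choose $m$ large. On the remaining event $V<T/(4s)$, use (16) and the Schwarz inequality. We obtain $\langle(T/V)^6\rangle\le C$ for all $s$.

Finally, $\mathcal LE_0^{1/8}=\frac1{64}YE_0^{-7/8}-\frac18E_0^{1/8}$. Let $I$ be $[0,1]$, or $[s,2s]$ with $s\ge1$. Itô's formula, with localization, gives

$$
\int_I\big\langle(V/T)(T/E_0)^{7/8}\big\rangle\,dr\le C|I| . \tag{17}
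$$

Write $(T/E_0)^{3/4}=[(V/T)(T/E_0)^{7/8}]^{6/7}(T/V)^{6/7}$. Hölder's inequality and a sum over dyadic intervals finish the proof. ∎

Put $x_k=\gamma_kS$ and $x_0=\infty$, and define $I_k(r)=E_k(Sr)/\sqrt{T(S)E_0(Sr)}$. We have $T(Sr)/T(S)\le Cr^{-\nu}$ on $(0,2]$, and $2\nu<1$. So Lemmas 2 and 3, with Hölder exponents $4$ and $\frac32$, give

$$
\|I_k\|_{L^{12/11}(\mathrm{Prob}\times[0,2])}\le C\min\{1,x_k\}. \tag{18}
$$

These bounds extend (15) to the unbounded functions $E_0/T$, $(T/E_0)^{1/2}$ and $E_k/\sqrt{TE_0}$. They also make the contribution of small $r$ negligible. Thus, locally uniformly in probability,

$$
\mathcal A_S(r):=\frac1{ST(S)}\int_0^{Sr}E_0\,ds\to\frac{r^{1-\nu}}{1-\nu},\qquad
\mathcal T_S(r):=\frac{\sqrt{T(S)}}S\int_0^{Sr}\frac{ds}{\sqrt{E_0}}\to\frac{\sqrt\pi\,r^{1+\nu/2}}{1+\nu/2}.
$$

Given $t$, choose $S$ by

$$
\frac t{t_*}=\frac{\sqrt\pi\,S}{(1+\nu/2)\sqrt{T(S)}} .
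$$

Then $T(S)\sim\Theta(t)$, and the time $t$ is reached at $s=Sr_t$ with $r_t\to1$ in probability. Moreover,

$$
X_k:=\frac{\overline E_k(t)}{T(S)}=\frac{1+\nu/2}{\sqrt\pi}\int_0^{r_t}I_k\,dr .
$$

For fixed $k\ge1$ the integral tends to $\Gamma(\frac12)/(1-\nu/2)$, and for $k=0$ it tends to $\Gamma(\frac32)/(1-\nu/2)$. This proves the first two limits in (8).

For the last limit, note that

$$
\ln[n_{\rm eff}T(S)]=-T(S)\sum X_k\ln X_k,\qquad T(S)\,\#\{k:x_k\ge x\}\to K_\nu x^{-\nu}.
$$

We have $|X\ln X|\le C(X^{3/4}+X^{12/11})$. By (18), on the event $r_t\le2$, the modes with $x_k\notin[1/M,M]$ contribute $O(M^{-\nu}+M^{\nu-3/4})$ in mean absolute value.

For the other modes we use (14), whose initial term is $o(\sqrt{T(S)})$. The martingales $\int\beta_0\,dW_k$ are conformal and mutually orthogonal, and they share the bracket $\int E_0\,ds$. By time change and Lévy's characterization [15], there are independent copies $\tilde W_k$ of $W$ such that

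$$
\frac{\beta_k(Sr)}{\sqrt{T(S)}}=\sqrt{x_k}\int_0^re^{-x_k(r-r')/2}\,d\tilde W_k(\mathcal A_S(r'))+o(1).
$$

After an integration by parts, $X_k$ is a continuous function of $x_k$, $\tilde W_k$ and the two clocks $\mathcal A_S,\mathcal T_S$, up to the vanishing initial term. When the clocks are near their limits, it is bounded by $C_M(1+\sup|\tilde W_k|^2)$, with the supremum taken over a fixed interval.

The modulus of continuity of $X_k\ln X_k$ at the limiting clocks is thus bounded by a function of $\tilde W_k$ alone, whose mean tends to zero. We may therefore replace the clocks by their limits in the normalized sum. The terms then become independent, with $X_k$ distributed as $X_x$ at $x=x_k$. The law of large numbers gives the integral defining $h_\nu$, restricted to $[1/M,M]$. Letting $M\to\infty$ completes the proof. ∎

In summary, in the kinetic limit the deterministic cavity behaves as Jeans proposed. Every fixed set of modes comes into equilibrium with the matter, the common temperature tends to zero, and the energy moves to ever higher frequencies at a rate fixed by the charge distribution. For algebraically decaying coefficients, the law and its constant hold along typical individual orbits.

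The limits are taken in the order $R\to\infty$, $\varepsilon\to0$, $t/t_*\to\infty$, and we give no rate for the first two. For the smooth profile, (7) is a law for mean energies as a function of the number of collisions. The estimates (16) and (17) remain valid there and give $s\le t/t_*\le s^3$ with probability tending to one, so in real time the coefficient of $\ln^2t$ is determined only within a bounded factor. The limit $t\to\infty$ at fixed parameters remains open. So does the case of equal masses with $\omega_0>0$, where repeated impacts on the same side cannot be neglected.

---

[1] J. H. Jeans, *The Dynamical Theory of Gases*, 2nd ed. (Cambridge, 1916).

[2] P. Bocchieri, A. Crotti and A. Loinger, Lett. Nuovo Cimento **4**, 741 (1972); G. Casati, I. Guarneri and F. Valz-Gris, Phys. Rev. A **16**, 1237 (1977) and J. Stat. Phys. **30**, 195 (1983); G. Benettin and L. Galgani, J. Stat. Phys. **27**, 153 (1982).

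[3] G. Benenti, G. Casati and I. Guarneri, Europhys. Lett. **46**, 307 (1999).

[4] J. Wang, G. Casati and G. Benenti, Phys. Rev. Lett. **128**, 134101 (2022).

[5] J. Wang, G. Casati and G. Benenti, arXiv:2610.27858.

[6] A. A. Lykov and V. A. Malyshev, arXiv:1503.04531.

[7] D. Dolgopyat and C. Liverani, Commun. Math. Phys. **308**, 201 (2011).

[8] A. Blumenthal, J. De Simoi and K. Zhang, Commun. Math. Phys. **374**, 187 (2020).

[9] C. Giardinà, J. Kurchan, F. Redig and K. Vafayi, J. Stat. Phys. **135**, 25 (2009).

[10] M. A. Lieberman and A. J. Lichtenberg, Phys. Rev. A **5**, 1852 (1972).

[11] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).

[12] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[13] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge, 1987).

[14] S. G. Johnson, arXiv:1508.04376.

[15] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chs. IV and V.
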